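\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
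\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Components of moduli spaces of Higgs bundles]{Irreducible components and birationality of moduli spaces of twisted $\U(p,q)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a line bundle of degree at least $2g-2$ on a compact Riemann surface of genus $g\geq2$. We list the irreducible components of the moduli space of $\alpha$-stable $L$-twisted $\U(p,q)$-Higgs bundles, with their dimensions, for all ranks and degrees and every real $\alpha$. This determines exactly the critical values at which wall crossing is birational. In particular, for each type, the non-empty stable moduli spaces with $\abs{\alpha}<\deg(L)-g+1$ are birational to each other, and this bound is optimal for every $(p,q)$. No coprimality is assumed. The main tool is a dimension estimate for the loci on which the Higgs field has a given Jordan type.
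\end{abstract}

\maketitle

\section{Introduction}

For many kinds of decorated bundles on a compact Riemann surface $X$, stability involves a real parameter, and much can be learned about the moduli spaces by letting it vary. Thaddeus \cite{Th} did this for pairs, and Bradlow--Garc\'ia-Prada--Gothen \cite{BGG04} for triples. For chains we refer to \'Alvarez-C\'onsul--Garc\'ia-Prada--Schmitt \cite{AGS} and Bradlow--Garc\'ia-Prada--Gothen--Heinloth \cite{BGGH}. In these examples there is a large region of parameters in which the moduli spaces are irreducible and wall crossing is birational.

Gothen and Nozad \cite{GN} asked how much of this survives when the underlying quiver has an oriented cycle. They considered \emph{$L$-twisted $\U(p,q)$-Higgs bundles} $E=(V,W,\beta,\gamma)$, which consist of vector bundles $V$ and $W$ and maps
\[
\beta\colon W\to V\otimes L,\qquad \gamma\colon V\to W\otimes L,
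\]
for a fixed line bundle $L$. The type of $E$ is $t=(p,q,a,b)=(\rk V,\rk W,\deg V,\deg W)$. Let $\cM_\alpha(t)$ be the moduli space of $\alpha$-polystable objects of type $t$, and let $\cM^s_\alpha(t)$ be its stable locus. We assume throughout that $g\geq2$ and $\deg(L)\geq2g-2$, which is also where the arguments of \cite{GN} operate. For $p,q\geq1$ put
\[
\ell=\deg(L),\qquad s=\ell-g+1,\qquad d=\frac bq-\frac ap,\qquad
\mu_\alpha=\frac{a+b+\alpha p}{p+q}.
\]
By symmetry it is enough to treat $p\geq q$ and $\alpha\geq0$. The main theorem of \cite{GN} then says that wall crossing is birational when
\begin{equation}\label{eq:GN}
d<\ell\quad\text{and}\quad 0\leq\alpha<\ell-\frac{2pq}{pq-q^2+p+q}\,(\ell-d).
\end{equation}
In this range stability forces $\beta$ to be injective. The range is empty unless the Toledo invariant $-\frac{2pq}{p+q}d$ exceeds $(q-1)\ell$ in absolute value.

Here we settle the question for all types and all values of $\alpha$. The moduli spaces turn out to be reducible in general, and the answer takes the form of a list of components. If $p\neq q$, let $I(t)$ be the open interval of those $\alpha$ for which
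\[
\bigl|\,\abs{p-q}\,\alpha-2\max\{p,q\}\,d\,\bigr|<(p+q)\ell .
\]
If $p=q$, let $I(t)=\R$ for $\abs d\leq\ell$, and $I(t)=\emptyset$ otherwise. Now let $p\geq q$. For integers $r$ and $e$ with $0\leq r<q$, and with $e=0$ if $r=0$, put
\[
\mu_N=\frac{b-e}{q-r},\qquad \mu_C=\frac{a-e+r\ell}{p-r}.
\]
We call $(r,e)$ \emph{$\alpha$-admissible} if the following conditions hold:
\begin{itemize}
\item[(a)] $\mu_N-\mu_C\geq s$;
\item[(b)] $\mu_N<\mu_\alpha<\mu_C+\alpha$;
\item[(c)] either $r=0$ or $\bigl|\frac er+\frac{\alpha-\ell}{2}-\mu_\alpha\bigr|<\ell$;
\item[(d)] $(p-q)\alpha-2pd<(p+q)\ell$.
\end{itemize}
We write $D(t)=(g-1)(p-q)^2+2pq\ell$. By the \emph{exceptional case} we mean $g=2$, $L^2\cong K^2$, $p=q=1$ and $a=b$, where $K$ is the canonical bundle. The main result, proved in Theorem~\ref{thm:components}, is as follows.

\begin{thma}
Let $p\geq q\geq1$ and $\alpha\geq0$. The irreducible components of $\cM^s_\alpha(t)$ are:
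\begin{itemize}
\item[$(1)$] a principal component of dimension $1+D(t)$, which is present if and only if $\alpha\in I(t)$, and at whose general point $\beta$ is injective (in the exceptional case there are two such components);
\item[$(2)$] for each $\alpha$-admissible pair $(r,e)$, one component of dimension
\[
1+D(t)+(p-r)(q-r)(\mu_N-\mu_C-s),
\]
at whose general point the image of $\beta$ has rank $r$ and degree $e$.
\end{itemize}
If $\alpha$ is not a critical value, then $\cM^s_\alpha(t)$ is dense in $\cM_\alpha(t)$.
\end{thma}

Each component is thus present on an explicit interval of values of $\alpha$. Wall crossing is birational at every critical value except the finitely many endpoints of these intervals, and at those it is not (Theorem~\ref{thm:walls}). In particular we obtain the following uniform statement, proved at the end of Section~\ref{sec:birational}.

\begin{thmb}
Fix any type $t$ with $p,q\geq1$. Consider the values of $\alpha$ for which one of the following conditions holds:
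\begin{itemize}
\item[$(1)$] $\abs\alpha<\deg(L)-g+1$;
\item[$(2)$] $\alpha$ is arbitrary, $\abs d<\deg(L)-g+1$, and either $p=q$ or $\min\{p,q\}=1$.
\end{itemize}
For these values, $\cM_\alpha(t)$ is non-empty if and only if $\alpha$ lies in the closure of $I(t)$, and it is then irreducible, apart from the exceptional case. For those lying in $I(t)$, the spaces $\cM_\alpha(t)$ and $\cM_\alpha^s(t)$ are all birational to each other.

The bound in $(1)$ is optimal: for every $(p,q)$ there is a type whose moduli space is irreducible just below $\alpha=\deg(L)-g+1$ and reducible just above it.
\end{thmb}

Most related work concerns $L=K$ and $\alpha=0$. In that case irreducibility for $p+q$ coprime to $a+b$ is due to Bradlow--Garc\'ia-Prada--Gothen \cite{BGG03}, and connectedness in general was proved in \cite{BGGH}. Schaposnik \cite{Sc} gave the spectral data for $\U(p,p)$. For $p>q$, Fr\"uh and Pe\'on-Nieto \cite{FP} recently described an open subset of $\cM^s_0(t)$ by extensions and proved that the general such extension is stable. Their extensions form the case $r=q$ of our standard strata. The exceptional case is reminiscent of the splitting found by March\'e--Wolff \cite{MW} for representations of Euler class zero in genus two. Stratification by Jordan type goes back to Laumon \cite{La88}, and we follow the dimension counts of Chaudouard--Laumon \cite{CL} and Mozgovoy--Schiffmann \cite{MS}. Testing stability on subobjects built from kernels and images of powers of the Higgs field is an idea used by Bozec \cite{Bo} for the nilpotent cone. In our setting the dimension of a Jordan stratum depends on the degrees of its graded pieces. The central new step is Proposition~\ref{prop:kappa}, which controls this dependence for all $\alpha\geq0$ at once.

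Section~\ref{sec:basic} fixes notation and states the results that we quote. Section~\ref{sec:injective} deals with objects for which both maps are injective. In Section~\ref{sec:constraints} we use stability to bound the dimensions of the Jordan strata, and in Section~\ref{sec:general} we study the strata that survive this bound. The main theorems are deduced in Section~\ref{sec:birational}.

\section{Definitions and basic results}\label{sec:basic}

\subsection{Twisted $\U(p,q)$-Higgs bundles and stability}
We omit the tensor sign in twists by powers of $L$. We regard $E$ as a graded bundle with $E^+=V$ and $E^-=W$, equipped with the odd map $\varphi=\beta+\gamma$. For a subsheaf $A\subset E$, we write $\varphi A\subset E$ for the image of $AL^{-1}$. A \emph{subobject} is a graded subsheaf $A$ with $\varphi A\subset A$. The \emph{$\alpha$-slope} is $\mu_\alpha(A)=(\deg A+\alpha\rk A^+)/\rk A$. The object $E$ is \emph{$\alpha$-stable} if $\mu_\alpha(A)<\mu_\alpha(E)$ for all subobjects $0\neq A\neq E$, and \emph{$\alpha$-semistable} if the weak inequalities hold. It suffices to test saturated subobjects.

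A value of $\alpha$ is \emph{critical} for $t$ if some type $(p',q',a',b')$, with $0\leq p'\leq p$, $0\leq q'\leq q$ and $p'q\neq pq'$, has the same $\alpha$-slope as $t$. For a critical value $\alpha_c$ we write $\alpha_c^\pm=\alpha_c\pm\epsilon$, with $\epsilon>0$ small.

Let $\fM(t)$ be the stack of all objects of type $t$, and let $\fM^{ss}_\alpha(t)$ be the open substack of $\alpha$-semistable ones. The moduli space $\cM_\alpha(t)$ is constructed in \cite{Schmitt}. The natural map $\fM^{ss}_\alpha(t)\to\cM_\alpha(t)$ is surjective, and it is a $\C^*$-gerbe over $\cM^s_\alpha(t)$.

The operations $E\mapsto(W,V,\gamma,\beta)$ and $E\mapsto(V^*,W^*,\gamma^t,\beta^t)$ turn $\alpha$-(semi)stability into $(-\alpha)$-(semi)stability. Both replace $d$ by $-d$ and $I(t)$ by $-I(t)$, and the first interchanges $p$ and $q$. Unless stated otherwise, we therefore assume that $p\geq q\geq1$ and $\alpha\geq0$.

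\subsection{Deformation theory}
For coherent sheaves put $\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)$. For graded sheaves put $\chi^{\rm ev}(A,B)=\sum_\pm\chi(A^\pm,B^\pm)$ and $\chi^{\rm odd}(A,B)=\sum_\pm\chi(A^\pm,B^\mp)$.

Morphisms $E'\to E$ and extensions of $E'$ by $E$ are given by $\HH^0$ and $\HH^1$ of the \emph{$\Hom$-complex} \cite{GK}
\[
\mathcal{H}om^{\rm ev}(E',E)\longrightarrow\mathcal{H}om^{\rm odd}(E',EL),\qquad f\mapsto f\varphi'-\varphi f .
\]
Its Euler characteristic is $\chi(E',E)=\chi^{\rm ev}(E',E)-\chi^{\rm odd}(E',EL)$, and $-\chi(E,E)=D(t)$. We shall use two standard facts.

\begin{itemize}
\item[(D1)] Let $H$ be a family of vector bundles on $X$ over a smooth stack of dimension $n$. Every irreducible component of the stack of fibrewise sections of $H$ has dimension at least $n+\chi(H)$. Indeed, this stack is locally the kernel of a map of vector bundles whose ranks differ by $\chi(H)$. In particular, every component of $\fM(t)$ has dimension at least $D(t)$.
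\item[(D2)] If $\varphi$ and $\varphi'$ have coprime characteristic polynomials over $\C(X)$, the differential of the $\Hom$-complex is generically an isomorphism. Then $\HH^0=\HH^2=0$, and in families the extensions of $E'$ by $E$ form a vector bundle of rank $-\chi(E',E)$.
\end{itemize}

\subsection{Stratification by the image of $\beta$}
Put
\[
N=\ker\beta,\qquad U=W/N,\qquad C=V/\varphi W .
\]
The sheaf $C$ may have torsion. Let $\fM(r,e)\subset\fM(t)$ be the flattening stratum of $C$ on which $U$ has rank $r$ and degree $e$. If $r<q$, the slopes of $N$ and $C$ are the numbers $\mu_N$ and $\mu_C$ of the introduction. Put $\chi(r,e)=\chi(N,CL)$. Thus $\chi(q,b)=0$, and
\begin{equation}\label{eq:chire}
\chi(r,e)=(p-r)(q-r)(\mu_C-\mu_N+s)\qquad(r<q).
\end{equation}

\begin{lemma}\label{lem:lower}
Every irreducible component of $\fM(r,e)$ has dimension at least $D(t)-\chi(r,e)$.
\end{lemma}

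\begin{proof}
To give $(V,W,\beta)$ is to give $N$, $U$, $C$, an extension of $U$ by $N$, and a locally free extension of $C$ by $UL^{-1}$. These data form a smooth stack of dimension
\begin{multline*}
-\chi(N,N)-\chi(U,U)-\chi(C,C)-\chi(U,N)-\chi(C,UL^{-1})\\
=-\chi(V,V)-\chi(W,W)+\chi(W,VL)-\chi(N,CL).
\end{multline*}
Now apply (D1) to the choice of $\gamma$.
\end{proof}

\subsection{Results from the literature}
An object with $\beta=0$ is a holomorphic triple $V\to WL$, and $\alpha$-stability is stability of the triple for the parameter $\alpha+\ell$. Hence \cite[Theorem~A(2)]{BGG04} gives the following.

\begin{theorem}\label{thm:BGG}
If $\alpha>d>0$ and $(p-q)\alpha-2pd<(p+q)\ell$, then there is an $\alpha$-stable object of type $t$ with $\beta=0$.
\end{theorem}

The next result is due to Hirschowitz; see \cite[Theorem~1.2]{RT}.

\begin{theorem}\label{thm:Hirschowitz}
If $(A,B)$ is a general pair of vector bundles of given ranks and degrees with $\chi(A,B)\leq0$, then $\Hom(A,B)=0$.
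\end{theorem}

Finally, let $R=\C[[\xi,y]]/(f)$ be a reduced plane curve germ on which $y$ is not a zero divisor. Its fractional ideals are the $\xi$-stable $\C[[y]]$-lattices in $R[y^{-1}]$. The complete flags of fractional ideals $F\supset F_1\supset\dots\supset yF$ therefore form the affine Springer fibre of $\xi$ in the affine flag variety. By Kazhdan--Lusztig \cite[\S4]{KL} and Bezrukavnikov \cite{Be} (see \cite{La06} for the translation to curves) we have:

\begin{theorem}\label{thm:KL}
The variety of these flags has dimension $\delta(R)$, the colength of $R$ in its normalization.
\end{theorem}

\section{Injective Higgs fields}\label{sec:injective}

For $t=(r,r,a,b)$, let $\fI(t)\subset\fM(t)$ be the open substack on which both $\beta$ and $\gamma$ are injective. No stability condition is imposed. The cokernels of $\beta$ and $\gamma$ have lengths $z^+=r\ell+a-b$ and $z^-=r\ell-a+b$.

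\begin{proposition}\label{prop:injective}
The stack $\fI(t)$ is non-empty if and only if $\abs{a-b}\leq r\ell$. It then has pure dimension $D(t)=2\ell r^2$. It is irreducible, apart from the exceptional case, where it has two components. For a general member, $\det(\gamma\beta)$ has simple zeros and there is no saturated subobject other than $0$ and $E$.
\end{proposition}

\begin{proof}
The condition $z^\pm\geq0$ is clearly necessary, so assume it. To give $E$ is to give the $L^2$-twisted Higgs bundle $(W,\psi)$, where $\psi=\gamma\beta$ is injective, together with a sheaf
\[
\psi(WL^{-2})\subset VL^{-1}\subset W
\]
of colength $z^-$ in $W$. The characteristic polynomial of $\psi$ lies in $\mathbb A_r=\bigoplus_{i=1}^rH^0(L^{2i})$, which has dimension $\ell r^2+sr$. It defines a spectral curve $\Sigma$ with $p_a(\Sigma)-1=\ell r^2-sr$. Let $\mathbb A_r^\circ$ be the open set where $\Sigma$ is smooth and irreducible and $\det\psi$ has simple zeros. It is non-empty because $L^{2r}$ is base point free. We first show, by induction on $r$, that the part of $\fI(t)$ not lying over $\mathbb A_r^\circ$ has dimension less than $2\ell r^2$. There are three cases.

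\emph{The polynomial is a product of two coprime factors.} Then $E$ is an extension of two objects with injective fields, of ranks $(r_1,r_1)$ and $(r_2,r_2)$. By (D2) and induction, these $E$ form a locus of dimension at most $2\ell(r_1^2+r_2^2+r_1r_2)<2\ell r^2$.

\emph{The polynomial is a proper power.} Such polynomials form a set of dimension at most $\ell r^2/4+sr/2$. In the stack of all $L^2$-twisted Higgs bundles the nilpotent cone has dimension at most $\ell r^2-sr$ \cite[\S8]{CL}. (Indeed, the ungraded version of the first count in the proof of Lemma~\ref{lem:jordan} gives $\ell r^2-s\sum r_j^2$ for the stratum with $\rk(\ker\psi^j/\ker\psi^{j-1})=r_j$.) Scaling $\psi$ to zero and using semicontinuity of fibre dimension, we get the same bound for every Hitchin fibre.

It remains to choose a subsheaf of $\coker\psi$. In a torsion module of type $\rho$ over a discrete valuation ring, the submodules of type $\sigma$ form a variety of dimension $\sum_i\sigma'_i(\rho'_i-\sigma'_i)\leq\frac14\sum_i(\rho_i')^2$. Here primes denote conjugate partitions, and the formula follows by counting injections modulo automorphisms. In our case $\rho'_i\leq r$ and the total length is $2r\ell$, so the choice contributes at most $\ell r^2/2$. The sum of the three bounds is less than $\frac74\ell r^2$.

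\emph{The curve $\Sigma$ is integral.} It suffices to show that the fibre of $\fI(t)$ over $\Sigma$ has dimension at most $p_a(\Sigma)-1$. By the spectral correspondence \cite{BNR}, its objects are pairs of rank one torsion free sheaves on $\Sigma$ with $yF\subset F'\subset F$, where $y$ is a local equation of the zero section. Their automorphism group is $\C^*$. Fix the line bundle $\pi^*F/\text{torsion}$ on the normalization $\pi\colon\widetilde\Sigma\to\Sigma$. The pair is then determined by its completed stalks at the singular points of $\Sigma$ and at the zeros of $y$.

At a zero of $y$, the chain $F\supset F'\supset yF$ can be refined to a complete flag of fractional ideals. By Theorem~\ref{thm:KL} it depends on at most $\delta$ parameters. At the other singular points $F'=F$, and the same bound follows by using a local coordinate on $X$ in place of $y$. Hence the fibre has dimension at most $g(\widetilde\Sigma)+\sum\delta-1=p_a(\Sigma)-1$.

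By (D1), the part of $\fI(t)$ over $\mathbb A_r^\circ$ is therefore dense. Its members have no non-trivial saturated subobjects, since their characteristic polynomial is irreducible. As in \cite{Sc}, such a member is given by a point of $\mathbb A^\circ_r$, a line bundle of fixed degree on $\Sigma$, and a decomposition $\operatorname{div}(\det\psi)=\Delta^++\Delta^-$ into effective divisors of degrees $z^\pm$. This proves non-emptiness and the dimension formula.

If $z^+\geq2g-1$, the pairs consisting of a point of $\mathbb A_r^\circ$ and such a decomposition form an open subset of a vector bundle over the symmetric product that parametrizes $\Delta^-$. So $\fI(t)$ is irreducible. The case $z^-\geq 2g-1$ is symmetric. Since $z^++z^-=2r\ell$, only the case $r=1$, $\ell=2g-2$, $a=b$ is left.

In that case put $M=V^{-1}W$, a line bundle of degree zero. The components of $\fI(t)$ correspond to those of the variety of all $(M,\beta,\gamma)$ with $0\neq\beta\in H^0(M^{-1}L)$ and $0\neq\gamma\in H^0(ML)$, which has pure dimension $3g-2$. Both spaces of sections have dimension $g-1$ unless $M\cong(KL^{-1})^{\pm1}$, and the remaining $M$ give exactly one component. If $L^2\not\cong K^2$, there are two special fibres, of dimension $2g-1<3g-2$. If $L^2\cong K^2$, there is one, of dimension $2g$. It is a second component exactly when $g=2$.
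\end{proof}

\section{Consequences of stability}\label{sec:constraints}

\subsection{Jordan strata}
For $E\in\fM(t)$ and $j\geq1$ define graded sheaves
\[
N_j=\ker\varphi^j,\qquad F_j=N_j/N_{j-1},\qquad J_j=F_j/\varphi F_{j+1},\qquad G_j=E/(N_{j-1}+\varphi E),
\]
with $N_0=0$. The $F_j$ are vector bundles and the maps $F_{j+1}L^{-1}\to F_j$ are injective. Note that $F_1^-=N$ and $G_1^+=C$.

Let $T=\bigcup_jN_j$ be the \emph{nilpotent part} of $E$, and let $\bar E=E/T$. The field of $\bar E$ is injective. Let $z^\pm$ be the length of $(\bar E/\varphi\bar E)^\pm$. The images of the $N_m$ filter $G_j$, and in the Grothendieck group of graded sheaves this gives
\begin{equation}\label{eq:G}
[G_j]=\sum_{m\geq j}[J_m]+[\bar E/\varphi\bar E].
\end{equation}

A \emph{Jordan stratum} is a locus in $\fM(t)$ on which the ranks and degrees of all $F_j^\pm$ are fixed. These loci form a locally finite constructible partition which refines the partition by the $\fM(r,e)$. Put
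\begin{equation}\label{eq:kappa}
\kappa=\sum_{j\geq1}\chi(F_j^+,G_j^-L)+\sum_{j\geq2}\chi(F_j^-,G_j^+L).
\end{equation}

\begin{lemma}\label{lem:jordan}
A non-empty Jordan stratum in $\fM(r,e)$ has dimension $D(t)-\chi(r,e)-\kappa$.
\end{lemma}

\begin{proof}
Deformations of $T$ together with its flag $N_\bullet$ are governed by the complex $[\,\cdot\,,\varphi]\colon\mathfrak p\to\mathfrak nL$. Here $\mathfrak p$ consists of the even endomorphisms preserving the flag, and $\mathfrak n$ of the odd ones mapping each $N_j$ to $N_{j-1}$. In a fibre of $\mathfrak n$, the elements inducing injections $F_{j+1}\to F_j$ form an open set. This set is a single orbit of the group of even automorphisms of the flag, as one sees by choosing homogeneous Jordan bases. So the differential is generically surjective and $\HH^2=0$. The possible $T$ therefore form a smooth stack of dimension
\[
-\sum_{i\geq j}\chi^{\rm ev}(F_i,F_j)+\sum_{i>j}\chi^{\rm odd}(F_i,F_jL)
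=-\chi(T,T)-\sum_{i\leq j}\chi^{\rm odd}(F_i,J_jL).
\]
The equality uses $\chi^{\rm odd}(F_i,J_jL)=\chi^{\rm odd}(F_i,F_jL)-\chi^{\rm ev}(F_i,F_{j+1})$.

By Proposition~\ref{prop:injective} and (D2), the choices of $\bar E$ and of the extension add $-\chi(\bar E,\bar E)-\chi(\bar E,T)$. Moreover $-\chi(T,\bar E)=\sum_i\chi^{\rm odd}(F_i,(\bar E/\varphi\bar E)L)$. By \eqref{eq:G} the total is $D(t)-\sum_i\chi^{\rm odd}(F_i,G_iL)$, which is the stated number.
\end{proof}

\subsection{The standard strata}
For a type $t'=(p',q',a',b')$ with $p'\geq q'\geq0$, let $\fT(t')$ be the stack of objects with $\beta=0$ for which $\gamma$ is surjective (if $p'>q'$) or injective (if $p'=q'$). In the first case it parametrizes extensions of one vector bundle by another. In the second it parametrizes locally free extensions of a torsion sheaf by a vector bundle. So it is irreducible whenever it is non-empty, and it is non-empty unless $p'=q'$ and $b'+q'\ell<a'$. We write $\fT$ when the type is understood.

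\begin{definition}
If $r=q=p$, put $\fS(r,e)=\fI(t)$. Otherwise let $\fS(r,e)\subset\fM(r,e)$ be the locus where $T\in\fT$ and $\bar E$ has type $(r,r,e+r\ell,e)$, so that $\bar E\cong(UL,U,\psi,1)$. We call $\fS(r,e)$ a \emph{standard stratum}.
\end{definition}

In the second case $\fS(r,e)$ is a vector bundle over $\fT\times\fI(r,r,e+r\ell,e)$ by (D2), the last factor being a point if $r=0$. By Proposition~\ref{prop:injective}, every non-empty standard stratum is thus irreducible, apart from the exceptional case.

\subsection{Inequalities from stability}
A \emph{string} $S$ is an alternating sequence of signs. Its first sign is its \emph{top} and its last sign is its \emph{bottom}. There are four classes:
\[
\sP=(+\cdots+),\qquad\sM=(-\cdots-),\qquad\sA=(+\cdots-),\qquad\sB=(-\cdots+).
\]
The first two have odd length and the last two have even length. A subscript indicates the length, and the lengths of $S$ and $S'$ are always called $m$ and $m'$. If $S$ has top $\varepsilon$, put
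\[
J_S=J_m^\varepsilon,\qquad n_S=\rk J_S,\qquad x_S=\deg J_S-n_S\Bigl(\mu_\alpha-\frac\alpha2+\frac{(m-1)\ell}2\Bigr).
\]
Thus $n_S$ is the number of nilpotent Jordan blocks of shape $S$ at the generic point of $X$. If $n_S=0$ then $x_S\geq0$. In the Grothendieck group,
\begin{equation}\label{eq:F}
[F_j^\varepsilon]=\sum[J_SL^{j-m}],
\end{equation}
where the sum is over the strings with $m\geq j$ whose $j$th sign from the bottom is $\varepsilon$.

Summing over the strings of length $m\geq j$ in the indicated classes, define
\begin{align*}
u_j^-&=z^-+\sum_{\sM,\sB}\Bigl(x_S+n_S\frac{(m-1)\ell-\alpha}2\Bigr),&
u_j^+&=z^++\sum_{\sP,\sA}\Bigl(x_S+n_S\frac{(m-2)\ell}2\Bigr),\\
v_j^+&=\sum_{\sP,\sB}\Bigl(-x_S+n_S\frac{(m-1)\ell-\alpha}2\Bigr),&
v_j^-&=\sum_{\sM,\sA}\Bigl(-x_S+n_S\frac{(m-2)\ell}2\Bigr).
\end{align*}

\begin{lemma}\label{lem:uv}
If $E$ is $\alpha$-semistable and $1\leq i<j$, then
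\[
u_i^-\geq0,\qquad u_i^-+u_j^+\geq0,\qquad v_i^+\geq0,\qquad v_i^++v_j^-\geq0.
\]
\end{lemma}

\begin{proof}
The additive function $\deg_*A=\deg A+\alpha\rk A^+-\mu_\alpha\rk A$ is non-positive on subobjects of $E$ and non-negative on quotients. By \eqref{eq:G}, its value on the quotient $(0,G_i^-)$ is $u_i^-$.

Next consider the subobject
\[
V'=N_{j-1}^++\varphi W,\qquad W'=N_{i-1}^-+\varphi V'.
\]
We have $V/V'=G_j^+$. The induced map $(V/V')L^{-1}\to W/W'$ is injective because $N_i^+\subset V'$, and its cokernel is $G_i^-$. So the value of $\deg_*$ on the quotient is $u_i^-+2u_j^+\geq0$. Averaging with $u_i^-\geq0$ gives the second inequality.

The sheaves $Z_j=\varphi^{j-1}N_j\cong F_jL^{1-j}$ form a decreasing filtration of $N_1$. By \eqref{eq:F}, the subobject $(Z_i^+,0)$ has $\deg_*=-v_i^+$. Put $V''=Z_i^++(\varphi^{j-2}N_j)^+$. Then $\gamma$ maps $V''$ onto $Z_j^-L$, with kernel $Z_i^++Z_{j-1}^+=Z_i^+$. So the subobject $(V'',Z_j^-)$ has $\deg_*=-v_i^+-2v_j^-$, and we conclude as before.
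\end{proof}

\subsection{Bound for $\kappa$}

\begin{proposition}\label{prop:kappa}
Let $\alpha\geq0$ and let $E\in\fM(r,e)$ be $\alpha$-semistable. Then $\kappa\geq0$. If $\kappa=0$, and either $\alpha>0$ or $r=q$, then $E\in\fS(r,e)$.
\end{proposition}

\begin{proof}
We subtract from $\kappa$ a combination of the inequalities of Lemma~\ref{lem:uv} which cancels all the $x_S$, and show that the remainder is non-negative.

\emph{Step 1: expansion of $\kappa$.} Let $\Lambda(S,S')$ be the set of integers $1\leq j\leq\min\{m,m'\}$ which are
\begin{itemize}
\item even, if the top of $S$ equals the bottom of $S'$;
\item odd, if $S$ has top $-$ and $S'$ has bottom $+$;
\item odd and at least $3$, if $S$ has top $+$ and $S'$ has bottom $-$.
\end{itemize}
Substitute \eqref{eq:G} and \eqref{eq:F} into \eqref{eq:kappa}. Each $j\in\Lambda(S,S')$ contributes
\[
\chi(J_{S'}L^{j-m'},J_SL)=n_{S'}x_S-n_Sx_{S'}+n_Sn_{S'}\Bigl(\frac\ell2(m+m'+2-2j)-g+1\Bigr).
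\]
Put
\[
c(S,S')=\abs{\Lambda(S,S')}-\abs{\Lambda(S',S)},\qquad
\lambda(S,S')=\sum_{j\in\Lambda(S,S')}(m+m'+1-2j).
\]
Since $\ell/2\geq g-1$, we obtain
\begin{equation}\label{eq:expand}
\kappa\geq\sum_{S,S'}n_{S'}\Bigl(c(S,S')x_S+\frac\ell2\lambda(S,S')n_S\Bigr)
+z^-\sum_{j\geq1}\rk F_j^++z^+\sum_{j\geq2}\rk F_j^- .
\end{equation}
Let $\theta=1$ if $m>m'$, and $\theta=0$ otherwise. Counting odd and even integers gives the following values of $c(S,S')$:
\[
\begin{array}{c|cccc}
 &S\in\sP&S\in\sM&S\in\sA&S\in\sB\\ \hline
S'\in\sA&-\theta&\theta&0&0\\
S'\in\sB&\theta-1&1-\theta&0&0\\
S'\in\sP&0&1&1-\theta&\theta\\
S'\in\sM&-1&0&\theta-1&-\theta
\end{array}
\]

\emph{Step 2: cancelling the degrees.} Define
\[
R(S')=\begin{cases}
u^-_{m'+1}+v^+_{m'+1}&\text{if }S'\in\sA,\\
(u_1^-+u^+_{m'+1})+(v_1^++v^-_{m'+1})&\text{if }S'\in\sB,\\
u_1^-&\text{if }S'=\sP_1,\\
v_1^+&\text{if }S'=\sM_1,\\
(u_1^-+u_2^+)+u^-_{m'+1}+(v_2^++v^-_{m'+1})&\text{if }S'\in\sP,\ m'\geq3,\\
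(v_1^++v_2^-)+v^+_{m'+1}+(u_2^-+u^+_{m'+1})&\text{if }S'\in\sM,\ m'\geq3.
\end{cases}
\]
By Lemma~\ref{lem:uv}, $R(S')\geq0$. Comparison with the table shows that the coefficient of $x_S$ in $R(S')$ is $c(S,S')$. Thus
\[
R(S')=\sum_S\Bigl(c(S,S')x_S+\frac{w(S,S')\ell-\eta(S,S')\alpha}{2}\,n_S\Bigr)+\zeta^-(S')z^-+\zeta^+(S')z^+ .
\]
Here $\zeta^\pm(S')$ is the number of terms $u^\pm$ in $R(S')$, and $\eta(S,S')\geq0$ is the number of terms $u^-$ and $v^+$ in which $S$ occurs. The values of $w(S,S')$ are
\[
\small
\begin{array}{c|cccc}
 &S\in\sP&S\in\sM&S\in\sA&S\in\sB\\ \hline
S'\in\sA&\theta(m-1)&\theta(m-1)&0&2\theta(m-1)\\
S'\in\sB&m-1+\theta(m-2)&m-1+\theta(m-2)&2\theta(m-2)&2(m-1)\\
S'=\sP_1&0&m-1&0&m-1\\
S'\in\sP_{\geq3}&\max\{2m-3,0\}&m-1+\theta(2m-3)&(1+\theta)(m-2)&(2+\theta)(m-1)
\end{array}
\]
and the rows for $S'\in\sM$ are obtained from the last two by interchanging the first two columns.

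In every case $\zeta^-(S')$ is at most the number of signs $+$ in $S'$, and $\zeta^+(S')$ is at most the number of signs $-$ in $S'$ which are not at the bottom. By \eqref{eq:F}, the terms with $z^\pm$ in $\sum n_{S'}R(S')$ are therefore bounded by those in \eqref{eq:expand}. Subtracting $\sum n_{S'}R(S')\geq0$, we find
\begin{equation}\label{eq:remainder}
\kappa\geq\frac\ell4\sum_{S,S'}n_Sn_{S'}(\bar\lambda-\bar w)+\frac\alpha2\sum_{S,S'}n_Sn_{S'}\,\eta(S,S'),
\end{equation}
where $\bar\lambda=\lambda(S,S')+\lambda(S',S)$ and $\bar w=w(S,S')+w(S',S)$.

\emph{Step 3: $\bar\lambda\geq\bar w$ for every pair.} Both numbers are unchanged when the classes $\sP$ and $\sM$ are interchanged. So the following list is complete; we write $k=\min\{m,m'\}$ and $k'=\max\{m,m'\}$.
\[
\small
\begin{array}{ll|l|l|l}
(S,S')&&\bar\lambda&\bar w&\bar\lambda-\bar w\\ \hline
(\sA,\sA)&k=2&0&0&0\\
&k\geq4&>0&0&>0\\
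(\sB,\sB)&&\geq2(m+m'-1)&2(m+m'-2)&\geq2\\
(\sA,\sB)&&\geq2(m+m'-3)&\leq2(k'-1)&\geq2k-4\\
(\sP,\sA)&m=1&0&0&0\\
&1<m<m'&(m-1)(m'-1)&2(m'-2)&(m-3)(m'-1)+2\\
&m>m'&(m-1)(m'-1)&m+m'-3&(m-2)(m'-2)\\
(\sP,\sB)&m=1&m'&m'-1&1\\
&1<m<m'&mm'&m+3m'-4&(m-3)(m'-1)+1\\
&m>m'&mm'&2m+2m'-5&(m-2)(m'-2)+1\\
(\sP,\sP)&k=1&0&0&0\\
&k\geq3&\geq2(m+m'-3)&2(m+m'-3)&\geq0\\
(\sP,\sM)&k=1&k'&k'-1&1\\
&k\geq3&\geq3(m+m')-11&\leq k+3k'-5&\geq2k-6
\end{array}
\]
For the exact values of $\bar\lambda$, note that $\Lambda(S,S')$ and $\Lambda(S',S)$ partition $\{2,\dots,k\}$ for $(\sP,\sA)$, and $\{1,\dots,k\}$ for $(\sP,\sB)$. The lower bounds come from keeping only the terms with $j\leq3$. The last column is non-negative, so $\kappa\geq0$.

\emph{Step 4: equality.} Suppose that $\kappa=0$, and say that $S$ \emph{occurs} if $n_S>0$. By \eqref{eq:remainder} and the list, no string of class $\sB$ occurs, no $\sA_m$ with $m\geq4$ occurs, and $\sP_1$ and $\sM_1$ do not both occur.

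If $\alpha>0$, then no string of odd length at least $3$ occurs, because such a string has $\eta(S,S)>0$. Suppose instead that $r=q$. Then $N=0$, so only strings of class $\sP$ occur. For $S'\in\sP$ we have $c(S,S')x_S\geq0$ for all $S$: either $S\in\sP$ and $c(S,S')=0$, or else $n_S=0$, $x_S\geq0$ and $c(S,S')\geq0$. Since $\lambda(\sP_m,\sP_m)>0$ for $m\geq3$, \eqref{eq:expand} shows that only $\sP_1$ can occur.

In both cases $n_{\sP_1}-n_{\sM_1}=p-q\geq0$, so only $\sP_1$ and $\sA_2$ can occur. Hence $\beta$ vanishes on $T$, the ranks of $\bar E$ are $(r,r)$, and \eqref{eq:kappa} becomes
\[
\kappa=(p-q)\length(\coker\gamma)+(q-r)z^- .
\]
If $p>q$, it follows that $\gamma$ is surjective. It is then bijective on $\bar E$ and surjective on $T$. If $p=q>r$, it follows that $\gamma$ is bijective on $\bar E$, and it is injective on $T$ because $\sP_1$ does not occur. If $p=q=r$, then $T=0$. In every case $E\in\fS(r,e)$.
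\end{proof}

\begin{corollary}\label{cor:dense}
For $\alpha\geq0$, the stack $\fM(r,e)\cap\fM^{ss}_\alpha(t)$ is empty or has pure dimension $D(t)-\chi(r,e)$. If $\alpha>0$ or $r=q$, its intersection with $\fS(r,e)$ is dense in it.
\end{corollary}

\begin{proof}
The generic point of any component lies in a Jordan stratum. This stratum has $\kappa\leq0$ by Lemmas~\ref{lem:lower} and \ref{lem:jordan}. Now apply Proposition~\ref{prop:kappa}.
\end{proof}

\section{General points of the standard strata}\label{sec:general}

Call $(r,e)$ \emph{relevant} if $\chi(r,e)\leq0$. By \eqref{eq:chire}, this means that either $(r,e)=(q,b)$, or $r<q$ and condition (a) holds.

\subsection{General triples}
Write $\mu_{\max}$ for the largest $\alpha$-slope of a non-zero subobject, and $\mu_{\min}$ for the smallest $\alpha$-slope of a non-zero locally free quotient.

\begin{lemma}\label{lem:triples}
Let $t$ be a type with $p\geq q\geq1$ and $d>0$, let $\alpha>0$, and let $T=(V,W,0,\gamma)$ be general in $\fT(t)$. Put $T_1=(0,W)$ and, if $p>q$, put $T_2=(\ker\gamma,0)$.
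\begin{itemize}
\item[$(1)$] The pair $(V,W)$ is a general pair of vector bundles.
\item[$(2)$] If $\mu_\alpha(T_i)<\mu_\alpha(T)$ for each $i$, then $T$ is $\alpha$-stable.
\item[$(3)$] The value $\mu_{\max}(T)$ is attained by $T$ or some $T_i$, and $\mu_{\min}(T)$ by $T$ or some $T/T_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $V$ and $W$ are semistable, then $(V,W,0,0)$ is $d$-semistable. By Corollary~\ref{cor:dense} it lies in the closure of $\fS(0,0)=\fT(t)$. This proves (1).

The inequality $\mu_\alpha(T_1)<\mu_\alpha(T)$ means $\alpha>d$. For $p>q$ we have $\deg\ker\gamma=a-b-q\ell$, and
\begin{equation}\label{eq:ends}
\frac{a-b\mp q\ell}{p-q}+\alpha-\mu_\alpha=\frac{q}{p^2-q^2}\bigl((p-q)\alpha-2pd\mp(p+q)\ell\bigr).
\end{equation}
So $\mu_\alpha(T_2)<\mu_\alpha(T)$ is condition (d). For $p=q$ condition (d) is automatic. Now (2) follows from Theorem~\ref{thm:BGG} and Corollary~\ref{cor:dense}.

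The bundles $V$, $W$ and $\ker\gamma$ are each general, hence semistable. So every $T_i$ and $T/T_i$ is $\alpha$-semistable. For $T/T_2=(WL,W,0,1)$ this holds because its subobjects $A$ have $\rk A^+\leq\rk A^-$. If $\mu_\alpha(T_i)\geq\mu_\alpha(T)$ for some $i$, it follows that $T_i$ attains $\mu_{\max}$ and $T/T_i$ attains $\mu_{\min}$. Otherwise (2) applies. This proves (3).
\end{proof}

\subsection{The nilpotent quotient}
Over the generic point of $X$ there is a canonical splitting $E=T\oplus E_0$, where $E_0\subset E$ is the saturation of $\varphi^jE$ for large $j$. We call $T'=E/E_0$ the \emph{nilpotent quotient}. Every subobject splits accordingly over the generic point. If $\bar E$ has no non-trivial saturated subobject, then a saturated subobject of $E$ either lies in $T$ or contains $E_0$. If moreover $T$ and $\bar E$ are non-zero, it follows that
\begin{equation}\label{eq:criterion}
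E\text{ is $\alpha$-stable}\iff\mu_{\max}(T)<\mu_\alpha(E)<\mu_{\min}(T'),
\end{equation}
and likewise for semistability, with weak inequalities.

\begin{lemma}\label{lem:quotient}
Let $(r,e)$ be relevant with $r<p$. Then $\fS(r,e)$ is non-empty, and for its general member the following hold.
\begin{itemize}
\item[$(1)$] The sheaf $C$ is locally free, and $(N,C)$ is a general pair of vector bundles.
\item[$(2)$] We have $(T')^+=C$, and each of $T$ and $T'$ is general in the stack $\fT$ of its type.
\item[$(3)$] If $r<q$, then $E_0=(\varphi W,\varphi^2W)\cong(UL^{-1},UL^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r=0$ this is Lemma~\ref{lem:triples}(1), so let $r>0$. For $r<q$, the type of $T$ and the asserted type of $T'$ are
\[
(p-r,\,q-r,\,a-e-r\ell,\,b-e)\quad\text{and}\quad(p-r,\,q-r,\,a-e+r\ell,\,b-e+2r\ell).
\]
For both, the invariant $d$ is at least $\mu_N-\mu_C\geq s>0$. So the stacks $\fT$ are non-empty and Lemma~\ref{lem:triples} applies to them. The claims about non-emptiness and about $T$ follow from the description of $\fS(r,e)$ as a vector bundle. Local freeness of $C$ and of $W/\varphi^2W$ are open conditions on the irreducible stack $\fS(r,e)$. It therefore suffices to construct members with prescribed general $T'$ and $(N,C)$.

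Fix $(U,\psi)$ such that the cokernel of $\psi\colon UL^{-1}\to UL$ is $\cO_\Delta$, for a reduced divisor $\Delta$ of degree $2r\ell$. If $r<q$, choose $(C,N',0,\gamma')\in\fT$ of the second type above, with $\gamma'$ surjective along $\Delta$, and choose a surjection $N'L\to\cO_\Delta$. If $r=q$, put $N'L=\cO_\Delta$, and choose a vector bundle $C$ of the required rank and degree and a surjection $\gamma'\colon C\to\cO_\Delta$. Define
\[
V=C\times_{\cO_\Delta}UL,\qquad WL=N'L\times_{\cO_\Delta}UL,\qquad\gamma=\gamma'\times1,
\]
and let $\beta$ be the projection $W\to U$ followed by $u\mapsto(0,\psi u)$.

The second projections map $E$ onto $(UL,U,\psi,1)$. On the kernel of this map, $\beta$ vanishes and $\gamma$ has the same kernel and cokernel as $\gamma'$. Hence $E\in\fS(r,e)$. The first projections identify $E/(\varphi W,\varphi^2W)$ with $(C,N',0,\gamma')$. This proves (2) and (3), and also (1) if $r=q$. If $r<q$, then $(C,N')$ can be taken general by Lemma~\ref{lem:triples}(1). The bundle $NL=\ker(N'L\to\cO_\Delta)$ is an arbitrary elementary modification of $N'L$ along $\Delta$, so $(N,C)$ is general too.
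\end{proof}

\subsection{Openness and stability}

\begin{proposition}\label{prop:open}
If $(r,e)$ is relevant, then $\fM(r,e)$ contains a neighbourhood in $\fM(t)$ of the general point $E$ of $\fS(r,e)$.
\end{proposition}

\begin{proof}
For $r=q$ this is clear, since injectivity of $\beta$ is an open condition. Let $r<q$. By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:Hirschowitz}, $\beta$ has rank $r$ at every point of $X$, and $\Hom(N,CL)=0$.

Consider a deformation of $E$ over $\C[[\epsilon]]$. Locally on $X$, and in suitable frames, the deformed $\beta$ is block diagonal, with an identity block of size $r$ and a block $B$ vanishing at $\epsilon=0$. If all the local blocks $B$ vanish modulo $\epsilon^n$, their coefficients of $\epsilon^n$ glue to a global map $N\to CL$, which must be zero. By induction $B=0$. The cokernel of $\beta$ thus remains locally free, so the deformation stays in $\fM(r,e)$.
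\end{proof}

\begin{proposition}\label{prop:stable}
The stratum $\fS(q,b)$ contains $\alpha$-stable objects if and only if $\alpha\in I(t)$. For a relevant pair with $r<q$, the stratum $\fS(r,e)$ contains $\alpha$-stable objects if and only if $(r,e)$ is $\alpha$-admissible. The same holds for semistability, with the closure of $I(t)$ and with weak inequalities in {\rm(b)--(d)}.
\end{proposition}

\begin{proof}
It suffices to test a general member $E$. For $r=q=p$ use Proposition~\ref{prop:injective}. For $r=q<p$, Lemma~\ref{lem:quotient} shows that $T=(\ker\gamma,0)$ and $T'=(C,0)$ are given by stable bundles of rank $p-q$ and degrees $a-b\mp q\ell$. The claim follows from \eqref{eq:criterion} and \eqref{eq:ends}.

Let $r<q$. Condition (b) is the stability inequality for the subobject $(0,N)$ and the quotient $(C,0)$, so it is necessary. Together with (a), even its weak form gives $\alpha\geq s$, so we may assume $\alpha>0$. For $r=0$ we conclude by Lemma~\ref{lem:triples}.

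For $r>0$ we apply \eqref{eq:criterion} and Lemma~\ref{lem:triples}(3). There are three subobjects to test, namely $T$, $(0,N)$ and $(\ker\gamma,0)$, and three quotients, namely $T'$, $(C,0)$ and $T'/(\ker\gamma',0)$. The last in each list is needed only if $p>q$. The middle ones give (b). Since
\[
\mu_\alpha(\bar E)=\frac er+\frac{\alpha+\ell}2,\qquad\mu_\alpha(E_0)=\frac er+\frac{\alpha-3\ell}2,
\]
the objects $T$ and $T'$ give the two halves of (c). By \eqref{eq:ends}, $(\ker\gamma,0)$ gives (d); for $p=q$, (d) follows from (a), which reads $pd\geq r\ell+(p-r)s$. Finally, the kernel of $E\to T'/(\ker\gamma',0)$ is an extension of $(\ker\gamma',0)$ by $E_0$, and $\ker\gamma'$ has the same rank and degree as $\ker\gamma$. So the last inequality follows from (c) and (d).
\end{proof}

\begin{proposition}\label{prop:density}
If $\alpha$ is not critical and $(r,e)$ is relevant, then the image in $\cM_\alpha(t)$ of $\fS(r,e)\cap\fM_\alpha^{ss}(t)$ lies in the closure of $\cM^s_\alpha(t)$.
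\end{proposition}

\begin{proof}
We may assume that the general $E\in\fS(r,e)$ is strictly semistable. Then one of the proper subobjects or quotients tested in the preceding proof has slope $\mu_\alpha$. As $\alpha$ is not critical, its ranks are proportional to $(p,q)$. This is possible only if $p=q>r>0$ and equality holds in (c).

In that case $E$ is $S$-equivalent to $T_*\oplus E_*$, where $(T_*,E_*)$ is $(T,\bar E)$ or $(T',E_0)$. The triple $T_*$ is semistable. It is even stable by Lemma~\ref{lem:triples}(2), because $\alpha$ is not critical. We show that $T_*\oplus E_*$ is a limit of stable objects.

Since $E$ is general, there are two distinct zeros $x_1,x_2$ of $\det\psi$ at which $\gamma$ is invertible. At these points the fibres of $T_*$ and of $E_*$ have $(\C,\C,0,1)$ both as a subobject and as a quotient. So the differentials of the $\Hom$-complexes between $T_*$ and $E_*$, in either direction, are not invertible at $x_1$ and $x_2$. They are invertible outside a finite set $Y$.

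Cover $X$ by the affine curves $X_1=(X\setminus Y)\cup\{x_1\}$ and $X_2=X\setminus\{x_1\}$. There are non-zero classes $\omega_1$ of extensions of $E_*$ by $T_*$ on $X_1$, and $\omega_2$ of extensions of $T_*$ by $E_*$ on $X_2$. The extensions with classes $\epsilon\omega_1$ and $\epsilon\omega_2$ split uniquely on $X_1\cap X_2$. They therefore glue to a family $E(\epsilon)$ with $E(0)=T_*\oplus E_*$.

Let $\epsilon\neq0$. The nilpotent part of $E(\epsilon)$ equals $T_*$ on $X_1$ and is a proper subsheaf of $T_*$ on $X_2$. The nilpotent quotient equals $T_*$ on $X_2$ and properly contains $T_*$, with the same rank, on $X_1$. Since $T_*$ is stable of slope $\mu_\alpha$, criterion \eqref{eq:criterion} shows that $E(\epsilon)$ is stable.
\end{proof}

\section{Irreducible components and birationality}\label{sec:birational}

The next theorem contains Theorem~A.

\begin{theorem}\label{thm:components}
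Let $p\geq q\geq1$ and $\alpha\geq0$. The irreducible components of $\fM^{ss}_\alpha(t)$ are the closures of the semistable parts of the following strata:
\begin{itemize}
\item[$(1)$] $\fS(q,b)$, if $\alpha$ lies in the closure of $I(t)$ (in the exceptional case this stratum gives two components);
\item[$(2)$] $\fS(r,e)$, for each pair with $r<q$ which satisfies {\rm(a)--(d)} with weak inequalities.
\end{itemize}
Their dimensions are $D(t)-\chi(r,e)$. The components of $\cM^s_\alpha(t)$ are obtained in the same way from the conditions $\alpha\in I(t)$ and {\rm(a)--(d)}, and have dimensions $1+D(t)-\chi(r,e)$. If $\alpha$ is not critical, $\cM^s_\alpha(t)$ is dense in $\cM_\alpha(t)$.
\end{theorem}

\begin{proof}
Let $Z$ be a component of $\fM^{ss}_\alpha(t)$, with generic point in $\fM(r,e)$. Then $Z\cap\fM(r,e)$ is a component of $\fM(r,e)\cap\fM^{ss}_\alpha(t)$. By Corollary~\ref{cor:dense} and (D1),
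\[
D(t)-\chi(r,e)=\dim Z\geq D(t),
\]
so $(r,e)$ is relevant. If $r<q$, semistability gives $\alpha\geq\mu_N-\mu_C\geq s>0$. So in all cases Corollary~\ref{cor:dense} shows that the generic point of $Z$ is a generic point of $\fS(r,e)$.

Conversely, let $(r,e)$ be relevant and suppose that $\fS(r,e)$ contains semistable objects. By Corollary~\ref{cor:dense} and Proposition~\ref{prop:open}, each of its generic points is the generic point of a component of $\fM^{ss}_\alpha(t)$. Different pairs give different components, because the strata are disjoint. Proposition~\ref{prop:stable} says which of these generic points are semistable and which are stable. The last assertion follows from Proposition~\ref{prop:density}.
\end{proof}

We say that \emph{wall crossing at $\alpha_c$ is birational} if the objects which are both $\alpha_c^-$-stable and $\alpha_c^+$-stable are dense in $\cM_{\alpha_c^-}(t)$ and in $\cM_{\alpha_c^+}(t)$. Let $I(r,e)$ be the set of $\alpha$ for which $(r,e)$ is $\alpha$-admissible. It is an open interval, possibly empty or unbounded, because the conditions are linear in $\alpha$. By (a) and (b),
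\begin{equation}\label{eq:beyond}
I(r,e)\subset(s,\infty).
\end{equation}

\begin{theorem}\label{thm:walls}
Let $p\geq q\geq1$ and let $\alpha_c\geq0$ be a critical value. Wall crossing at $\alpha_c$ is birational if and only if $\alpha_c$ is not an endpoint of $I(t)$ or of a non-empty interval $I(r,e)$. Only finitely many $I(r,e)$ are non-empty.
\end{theorem}

\begin{proof}
The standard strata do not depend on $\alpha$. So for $\alpha_c>0$, Theorem~\ref{thm:components} shows that wall crossing is birational exactly when the lists of components for $\alpha_c^-$ and $\alpha_c^+$ agree. This is the stated condition.

For $\alpha_c=0$ we also apply Theorem~\ref{thm:components} to the dual type, and use \eqref{eq:beyond}. If $0\in I(t)$, the spaces on both sides have the same generic points as $\cM^s_0(t)$. If $0$ is an endpoint of $I(t)$, exactly one of them is empty. Otherwise both are empty.

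If $p=q$, condition (c) is independent of $\alpha$ and bounds $e$. If $p>q$, then (d) and \eqref{eq:beyond} bound $\alpha$, and (c) again bounds $e$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The hypotheses are invariant under the symmetries of Section~\ref{sec:basic}, so first let $p\geq q$ and $\alpha\geq0$. If $\alpha<s$, no pair satisfies (a) and the weak form of (b). If $q=1$, then $r=0$ and (a) reads $d\geq s$. If $p=q$, then (a) gives $pd\geq r\ell+(p-r)s\geq ps$. So under either hypothesis only $\fS(q,b)$ contributes in Theorem~\ref{thm:components}. This proves the claims on non-emptiness and irreducibility. It also proves birationality for parameters of the same sign, zero included. If $I(t)$ contains parameters of opposite signs, then it contains $0$, and we compare both spaces with $\cM^s_0(t)$.

For optimality, take $p\geq q$, $a=0$ and $b=qs$, so that $d=s$. Then $s\in I(t)$, because $0<s<\ell$. Hence $\cM_\alpha(t)$ is irreducible for $\alpha$ slightly smaller than $s$. For $\alpha$ slightly larger than $s$ the pair $(0,0)$ is admissible, and it gives a component besides the principal one. The composite of the two symmetries preserves $\alpha$ and gives an example with $p<q$.
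\end{proof}

\begin{remark}
In the range \eqref{eq:GN} every semistable object has $\beta$ injective \cite{GN}, so only $\fS(q,b)$ contributes. Theorem~\ref{thm:components} therefore recovers the birationality of the non-empty moduli spaces in that range. It also gives their irreducibility outside the exceptional case, without the assumptions $L=K$ and $\gcd(p+q,a+b)=1$ of \cite[Theorem~B]{GN}.
\end{remark}

\begin{remark}
The number of components can be large. Let $p=q$ and $d\geq\ell$, and let $\alpha$ be large. Then (a) and (d) hold for every $r<p$. For $r>0$, condition (c) allows $2r\ell-1$ or $2r\ell$ values of $e$, and all of them satisfy (b). So $\cM^s_\alpha(t)$ has at least $\ell p(p-1)-p+2$ irreducible components.
\end{remark}

\end{document}
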